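\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\adj}{\operatorname{adj}}

\title{Elliptic Curves as $c_2$ Invariants via Chain Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct primitive Feynman graphs with prescribed $c_2$ invariant. For any finite list of curves of bidegree $(2,2)$ over the integers there is a primitive graph with vertex degrees at most five whose $c_2$ invariant is, at all prime powers, minus the product of their Frobenius traces. Hence every Legendre symbol occurs, and every elliptic curve over $\QQ$ occurs away from finitely many primes. Weierstrass equations with an integral point occur at all primes. Outside $\phi^4$ theory this disproves two conjectures of Schnetz: that minimal models of $c_2$ invariants are Dodgson intersections, and that two-dimensional $c_2$ invariants are modular. The graphs are chains along which the denominator keeps its shape while a vector of charges undergoes arbitrary integer linear maps.
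\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with a variable $\alpha_e$ on each edge. Summing over its spanning trees $\tau$ gives the \emph{Kirchhoff polynomial}
\[
\Psi_G=\sum_\tau\prod_{e\notin\tau}\alpha_e .
\]
The graph is \emph{primitive} if $|E(G)|=2h_1(G)$ and $|E(\gamma)|>2h_1(\gamma)$ for all proper subgraphs $\gamma$ with at least one edge. In this case the Feynman period, the projective integral of $\Psi_G^{-2}$ over positive $\alpha_e$, converges~\cite{BEK}. The graph belongs to $\phi^4$ theory if its vertex degrees are at most four.

If $G$ has at least three vertices, the number $[\Psi_G]_q$ of zeros of $\Psi_G$ over $\FF_q$ is divisible by $q^2$. The \emph{$c_2$ invariant}~\cite{SFq,K3} is the sequence of residues
\[
c_2^{(q)}(G)\equiv [\Psi_G]_q/q^2 \mod q .
\]
It is the main practical tool for detecting the geometry behind a period. Which geometries can it detect?

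Belkale and Brosnan proved that graph hypersurfaces are universal~\cite{BB}. Their theorem uses linear combinations of arbitrary graphs and inverts $q$, so it gives no information on the $c_2$ of a primitive graph. What is known about this question comes mostly from searches through small graphs~\cite{BSmod,Sc2}. These found a handful of Legendre symbols and a list of modular forms of low level. A few forms of weight at least three have been confirmed by proof~\cite{K3,Logan}. Weight two has been seen only outside $\phi^4$ theory, at the six levels 11, 14, 15, 17, 36 and 37, by comparing coefficients up to the prime 97 \cite[Table~1]{Sc2}. More recent work has established symmetries of the $c_2$, such as completion invariance at primes~\cite{PY}.

Schnetz drew a conjectural picture from the data, which is summarized in \cite[Section~1]{Sc2}. It is phrased in terms of minimal models, that is, varieties of least dimension whose point-counts give the $c_2$. Two of its parts concern graphs outside $\phi^4$ theory as well. First, a minimal model should always be a \emph{Dodgson intersection}, cut out by two polynomials that are linear in each variable. In dimension one this admits only some elliptic curves. Second, every $c_2$ of dimension at most two should be a Legendre symbol or modular, with weight one more than the dimension. Schnetz also expected that the arithmetic restrictions which make the $\phi^4$ list so sparse are special to $\phi^4$ theory.

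We confirm this last expectation in dimensions zero and one, and we disprove the two conjectures. A \emph{biquadratic form} is a polynomial $F\in\ZZ[y_0,y_1,w_0,w_1]$ which is homogeneous of degree two in $y$ and in $w$. It may be singular, reducible or zero. Let $X_F\subset\PP^1\times\PP^1$ be its zero locus and put
\[
a_q(F)=q+1-\#X_F(\FF_q).
\]

\begin{Theorem}\label{mainthm}
Let $F_1,\dots,F_r$ be biquadratic forms. There is a primitive graph $G$ with vertex degrees at most five such that for every prime power $q$
\begin{equation}\label{maineq}
c_2^{(q)}(G)\equiv-a_q(F_1)\cdots a_q(F_r)\mod q .
\end{equation}
\end{Theorem}

For a Weierstrass equation $E$ we likewise write $a_q(E)=q+1-\#E(\FF_q)$.

\begin{Corollary}\label{cor1}
Each of the following sequences is $-c_2^{(q)}(G)$, at all prime powers $q$, for a primitive graph $G$ with vertex degrees at most five.
\begin{enumerate}
\item The Legendre--Kronecker symbol $(D/q)$, for any integer $D\equiv0,1\bmod 4$.
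\item The sequence $a_q(E)$, for any Weierstrass equation $E$ over $\ZZ$ with an integral point.
\item For any elliptic curve $E$ over $\QQ$ and a suitable integer $M=M(E)>0$, the sequence which is $a_q(E)$ for $q$ coprime to $M$ and $0$ otherwise.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{cor2}
The following holds for primitive graphs with vertex degrees at most five.
\begin{enumerate}
\item Every Dodgson intersection of dimension one gives a $c_2$ invariant. The converse is false: the elliptic curve $y^2+xy=x^3-x^2-2x-1$ gives a $c_2$ invariant which comes from no such intersection.
\item There is a $c_2$ invariant with a two-dimensional model which is neither a Legendre symbol nor congruent to a newform of weight two or three with integer coefficients.
\end{enumerate}
\end{Corollary}

Our results leave the conjectures for $\phi^4$ theory untouched. They do show that the bound four on the degree is essential for the absence of curves \cite[Conjecture~26]{BSmod} and for the finiteness of the set of $c_2$ invariants in each dimension~\cite{Snum}. Both fail as soon as degree five is allowed.

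The method comes from the hourglass chains of Schnetz and Yeats~\cite{SY}. They found a denominator which returns to its own shape each time a link of the chain is reduced. They then separated the last link from the rest of the graph by scaling and removed it by quadratic denominator reduction. Their denominator returns unchanged, so the $c_2$ forgets the chain. We use a denominator which returns to its shape but carries a vector of charges, and we scale at every link. Two kinds of links generate all integer linear maps of this vector. Two quadratic reductions then turn the linear maps into the coefficients of $F$. No computer calculation enters the proof.

Section~\ref{sec background} collects the counting lemmas and defines the chains. Section~\ref{sec reductions} proves Theorem~\ref{mainthm}. Section~\ref{sec geometries} derives the corollaries and shows that every finite prefix of residues occurs.

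\section{Background}\label{sec background}

\subsection{Point-counts}

We fix a prime power $q$. Congruences are modulo $q$ unless stated otherwise. For polynomials in $n\geq1$ variables over $\FF_q$ let $[P]$ and $[P,Q]$ be the numbers of (common) zeros in $\FF_q^n$, and let $N(P)=q^n-[P]$. We write $\one(\cdot)$ for the indicator of a condition. Ax proved that $q$ divides $[P]$ if $\deg P<n$~\cite{Ax}. Inclusion-exclusion gives the following consequences.

\begin{Lemma}\label{lem ax}
Let $\deg P<n$.
\begin{enumerate}
\item We have $N(P)\equiv0$. The number of points with $P\neq0$ and $Q=0$ is congruent to $-N(PQ)$.
\item If also $\deg Q<n$, then $N(PQ)\equiv[P,Q]$. In particular, a constant multiple of $P$ may be added to $Q$ without changing $N(PQ)$ modulo $q$.
\end{enumerate}
\end{Lemma}

\subsection{Scaling}

Scaling a set of variables to separate it from the others is used in~\cite{SFq,K3,SY}. We need it in the following form, which we will apply to some of the variables while the others are held fixed.

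\begin{Lemma}\label{lem scaling}
Let $P$ have degree at most $n$ in $n$ variables, and let $P_n$ be its homogeneous part of degree $n$. Then $N(P)\equiv N(P_n)$.
\end{Lemma}

\begin{proof}
Homogenize $P$ to a form $\tilde P$ of degree $n$ in $n+1$ variables. Scaling shows that $N(\tilde P)=(q-1)N(P)+N(P_n)$. The left hand side is divisible by $q$.
\end{proof}

\subsection{Spanning forest polynomials}

Let $L$ be a connected graph. Multiple edges are allowed. A \emph{charge} on $L$ is a function $\xi$ from the vertices to $\FF_q$ with sum zero. We write $\delta_w$ for the indicator of the vertex $w$. For two charges put
\[
\Phi_L(\xi,\eta)=\sum_{\tau\sqcup\tau'}\xi(\tau)\,\eta(\tau)\prod_{e\notin\tau\sqcup\tau'}\alpha_e .
\]
The sum is over spanning forests with two trees, and $\xi(\tau)$ is the total charge on the tree $\tau$. It does not matter which of the two trees is used. This is the bilinear version of the second Symanzik polynomial.

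Orient the edges and put $\langle j,j'\rangle=\sum_e\alpha_ej_ej'_e$ for vectors indexed by edges. Let $\gamma_1,\dots,\gamma_h$ be a basis of the cycle lattice and let $Z=(\langle\gamma_i,\gamma_j\rangle)$. Choose flows $f$, $g$ with sources $\xi$, $\eta$ and put $b_\xi=(\langle\gamma_i,f\rangle)_i$ and $b_\eta=(\langle\gamma_i,g\rangle)_i$. The matrix-tree theorem gives (see~\cite{BEK,Patt})
\begin{equation}\label{dets}
\Psi_L=\det Z,\qquad \Phi_L(\xi,\eta)=\langle f,g\rangle\det Z-b_\xi^t\adj(Z)\,b_\eta .
\end{equation}
If $f_\tau$ is the flow with sources $\xi$ which is supported on the spanning tree $\tau$, then Kirchhoff's formula for the electrical current (see, e.g.,~\cite{Biggs}) reads
\begin{equation}\label{current}
\sum_\tau f_\tau\prod_{e\notin\tau}\alpha_e=\Psi_L\,f-\sum_i\big(\adj(Z)\,b_\xi\big)_i\,\gamma_i .
\end{equation}
These are identities with integer coefficients, so they hold over every $\FF_q$.

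\subsection{The $c_2$ invariant}

\begin{Definition}
A \emph{body} is a connected graph without self-loops which has $n\geq3$ vertices and $2n-3$ edges. The \emph{value} of a body $L$ at two charges is
\[
V_L(\xi,\eta)=\big[\Psi_L\,\Phi_L(\xi,\eta)\big]\in\ZZ/q\ZZ .
\]
\end{Definition}

The two factors have degrees $n-2$ and $n-1$, so $V_L\equiv-N(\Psi_L\Phi_L)\equiv-[\Psi_L,\Phi_L]$. The value is symmetric in $\xi$ and $\eta$.

Suppose that $G$ arises from a body $L$ by joining a new vertex to three distinct vertices $a$, $b$, $c$ with edges $1$, $2$, $3$. Brown and Schnetz proved that $c_2^{(q)}(G)\equiv-[\Psi_G^{13,23}\Psi^{1,2}_{G,3}]$ \cite[Corollary~28 and Theorem~29]{K3}. Up to sign, the first of these Dodgson polynomials is $\Psi_L$. The second is the sum over spanning forests of $L$ with one tree containing $a,b$ and the other containing $c$~\cite{BrY}. Hence
\begin{equation}\label{c2value}
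c_2^{(q)}(G)\equiv-V_L(\delta_a-\delta_c,\delta_b-\delta_c).
\end{equation}
The product $\Psi_L\Phi_L(\xi,\eta)$ is the denominator which will reproduce itself along the chain. It is important to allow arbitrary charges, although (\ref{c2value}) only involves differences of two vertices.

\subsection{Legendre symbols and bananas}

For $\theta\in\FF_q^3$ let $\chi(\theta)$ be the number of zeros in $\PP^1(\FF_q)$ of $\theta_1y_0^2+\theta_2y_0y_1+\theta_3y_1^2$, minus one. Then
\begin{equation}\label{qdr}
\chi(\theta)\equiv-\sum_{y\in\PP^1(\FF_q)}\one\big(\theta_1y_0^2+\theta_2y_0y_1+\theta_3y_1^2\neq0\big).
\end{equation}
For odd $q$ the left hand side is congruent to the Legendre symbol of $\theta_2^2-4\theta_1\theta_3$. So (\ref{qdr}) is the first rule of quadratic denominator reduction~\cite{Sc2}, in a form which remains valid for even $q$. For $D\equiv e\bmod4$ with $e\in\{0,1\}$, the symbol in Corollary~\ref{cor1} is $(D/q)=\chi(1,e,(e-D)/4)$.

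For a list of variables $D_1,\dots,D_k$ we write $\hat D_i=\prod_{j\neq i}D_j$, and likewise for other letters. Put
\[
\beta(a_1,\dots,a_k)=(-1)^kN\Big(\Big(\sum_iD_i\Big)\Big(\sum_ia_i\hat D_i\Big)\Big)\in\ZZ/q\ZZ .
\]
This is a point-count on the banana varieties of~\cite{HV}. It is symmetric and does not change when all $a_i$ are multiplied by the same non-zero factor.

\begin{Lemma}\label{lem banana}
For all $m,a\in\FF_q^k$ we have
\begin{equation}\label{hadamard}
N\Big(\Big(\sum_im_iD_i\Big)\Big(\sum_ia_i\hat D_i\Big)\Big)\equiv(-1)^k\beta(m_1a_1,\dots,m_ka_k).
\end{equation}
Moreover, $\beta(a_1,\dots,a_{k-1},0)=\beta(a_1,\dots,a_{k-1})$ for $k\geq2$, and
\begin{equation}\label{smallbeta}
\beta(a_1,a_2)=\one(a_1\neq a_2),\qquad\beta(\theta_3,\theta_1,\theta_1+\theta_3-\theta_2)=\chi(\theta).
\end{equation}
\end{Lemma}

\begin{proof}
For $k\geq2$ the polynomial in (\ref{hadamard}) is $(m_kD_k+P)(D_kQ+a_k\hat D_k)$, where $P$ and $Q$ are the corresponding factors in $k-1$ variables. If $m_k=0$, summing over $D_k$ gives $-N(PQ)$. If $m_k\neq0=a_k$, it gives $-N(Q)-N(PQ)$, and $N(Q)\equiv0$. This proves the rule for a zero entry. It also proves (\ref{hadamard}) by induction whenever some $m_i$ vanishes, the case $k=1$ being clear. If no $m_i$ vanishes, substitute $D_i/m_i$ for $D_i$.

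A product of two binary linear forms has $N\equiv1$ if they are independent and $N\equiv0$ otherwise. This gives $\beta(a_1,a_2)$. For $k=3$, Lemma~\ref{lem ax}(2) shows that $\beta+1$ is congruent to the number of common projective zeros of the two factors. On $D_3=-D_1-D_2$ the second factor is $-\big(a_2D_1^2+(a_1+a_2-a_3)D_1D_2+a_1D_2^2\big)$.
\end{proof}

\subsection{Chains}\label{sec chains}

\begin{Definition}
A \emph{chain} is a body $R$ with half-edges, called \emph{legs}, attached to its vertices. There are two \emph{probe legs} $p^+$, $p^-$ and at least two \emph{data legs} $0,\dots,m$. Every vertex has degree at most five, legs included.
\end{Definition}

We write $\delta_\ell$ for the indicator of the vertex which carries the leg $\ell$. The chain \emph{computes} the function
\[
V(z)=V_R\Big(\sum_{i=0}^mz_i\delta_i,\ \delta_{p^+}-\delta_{p^-}\Big),\qquad z\in\FF_q^{m+1},\quad\sum_iz_i=0 .
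\]
One chain computes one such function for every $q$. We often drop $z_0$ and regard $V$ as a function of the $m$ free variables $z_1,\dots,z_m$. Because $\Phi_R$ is linear in $z$, the function $V$ is a $\ZZ/q\ZZ$-linear combination of \emph{elementary functions} $z\mapsto\one(z\cdot\theta\neq0)$.

The first chain is a triangle on the vertices $a,b,c$, with the legs $1$ at $a$, $p^+$ at $b$, and $0,p^-$ at $c$. Its denominator is $z\,\alpha_{ac}\alpha_{bc}(\alpha_{ab}+\alpha_{ac}+\alpha_{bc})$. So it computes
\begin{equation}\label{start}
V(z)=\one(z\neq0).
\end{equation}
We lengthen a chain by adding \emph{layers}, using some of its legs as the ends of new edges. A \emph{dyad} is a new vertex joined to the old graph by two edges. A \emph{$k$-rim} is a new cycle on vertices $1,\dots,k$ with $k\geq3$, where each vertex is joined to the old graph by one \emph{spoke}. Both turn a body into a body. These layers are simple cases of the Assur groups of plane rigidity theory~\cite{SSW}, which suggested the construction.

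\section{Chain reductions}\label{sec reductions}

In this section we prove Theorem~\ref{mainthm}. We first determine how a value changes when a dyad or a rim is removed. From these layers we then assemble a piece of chain which multiplies the function (\ref{start}) by $a_q(F)$. The last step closes the chain to a primitive graph.

\subsection{Initial reductions}

We stratify by the corank of $Z$, as in~\cite{Patt,BSY}.

\begin{Lemma}\label{lem corank}
Let $Z$ be a symmetric matrix over $\FF_q$ with kernel $K$, and let $a$, $b$ be linear forms. Let $\mu(S)$ be the number of lines in $K$ on which all forms in $S$ vanish. Then
\[
\one\big(\det Z=a^t\adj(Z)\,b=0\big)\equiv\mu(a)+\mu(b)-\mu(a,b)-\one\big((a,b)\colon K\to\FF_q^2\text{ is bijective}\big).
\]
\end{Lemma}

\begin{proof}
If $K=0$, both sides vanish. If $K$ is spanned by $x\neq0$, then $\adj(Z)$ is a non-zero multiple of $xx^t$, and the claim is inclusion-exclusion. If $\dim K\geq2$, then $\adj(Z)=0$ and $\mu(a)\equiv\mu(b)\equiv1$. In this case $\mu(a,b)\equiv1$, unless $(a,b)$ is bijective on $K$, when $\mu(a,b)=0$.
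\end{proof}

\begin{Lemma}\label{lem shear}
If the body $L$ has $n\geq4$ vertices, then $V_L(\xi+c\eta,\eta)=V_L(\xi,\eta)$ for all $c\in\FF_q$.
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{lem corank} to (\ref{dets}) and sum over $\alpha$. A cycle $j$ lies in $K$ if and only if $(\alpha_ej_e)_e$ is the coboundary of a function $u$ on the vertices. This $u$ is unique up to a constant, and with suitable orientation conventions $b_\xi(j)=\xi\cdot u$ and $b_\eta(j)=\eta\cdot u$.

Thus $(q-1)\sum_\alpha\mu(S)$ counts triples $(\alpha,j,u)$ with $j\neq0$, where $u$ modulo constants obeys at most two homogeneous linear conditions. Fix $j$ and $u$. If $j$ is nowhere zero, there is exactly one $\alpha$. Otherwise the number of $\alpha$ is divisible by $q$. Since $u$ runs through a vector space of dimension at least $n-3\geq1$, we get $\sum_\alpha\mu(S)\equiv0$. Therefore
\[
V_L(\xi,\eta)\equiv\#\big\{\alpha\colon (b_\xi,b_\eta)\text{ maps }K\text{ bijectively to }\FF_q^2\big\}.
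\]
On $K$ the form $b_\xi$ is linear in $\xi$, so this set does not change when $\xi$ is replaced by $\xi+c\eta$.
\end{proof}

Next we separate a layer from the rest of the graph. Let $A$ be a set of $k\geq1$ vertices of a body $L$. Assume that exactly $2k$ edges meet $A$ and that $L'=L-A$ is connected with at least two vertices. Let $\Gamma$ be the graph with these $2k$ edges which is obtained by shrinking $L'$ to a point. For a spanning tree $\tau$ of $\Gamma$ and $i\in A$, let $\rho(i,\tau)$ be the vertex at which the path in $\tau$ from $i$ reaches $L'$. For a function $T$ on the vertices of $L'$ put
\[
I(\xi,T)=\sum_\tau\Big(\sum_{i\in A}\xi_i\,T_{\rho(i,\tau)}\Big)\prod_{e\in E(\Gamma)\setminus\tau}\alpha_e,\qquad\kappa(\xi,T)=N\big(\Psi_\Gamma\,I(\xi,T)\big).
\]
Note that $\kappa$ only sees the entries of $\xi$ on $A$.

\begin{Lemma}\label{lem layer}
Let $\eta$ vanish on $A$. Suppose that there are charges $\zeta$ on $L'$ and coefficients $\lambda_\zeta$ with $\kappa(\xi,T)\equiv\sum_\zeta\lambda_\zeta\one(\zeta\cdot T\neq0)$ for all $T$. Then
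\[
V_L(\xi,\eta)=\sum_\zeta\lambda_\zeta V_{L'}(\zeta,\eta).
\]
\end{Lemma}

\begin{proof}
Fix the variables $\alpha'$ of $L'$. A spanning tree of $L$ contains at least $k$ edges of $\Gamma$. The same is true for any forest that contributes to $\Phi_L(\xi,\eta)$, because both of its trees meet the support of $\eta$. If there are exactly $k$ such edges, they form a spanning tree $\tau$ of $\Gamma$. The other edges then form a spanning tree, respectively a spanning forest with two trees, of $L'$.

So both polynomials have degree at most $k$ in the $2k$ variables of $\Gamma$. The part of degree $k$ of $\Psi_L$ is $\Psi_{L'}\Psi_\Gamma$. In the corresponding part of $\Phi_L$ the charge $\xi_i$ is moved to $\rho(i,\tau)$. Choose a vertex $o$ of $L'$ and put $T_w=\Phi_{L'}(\delta_w-\delta_o,\eta)$. Then this part is
\[
I(\xi,T)+\Psi_\Gamma\sum_{w\notin A}\xi_wT_w .
\]
Lemmas~\ref{lem scaling} and~\ref{lem ax}(2) give $V_L(\xi,\eta)\equiv-\sum_{\alpha'}\one(\Psi_{L'}\neq0)\,\kappa(\xi,T)$. The claim follows because $\zeta\cdot T=\Phi_{L'}(\zeta,\eta)$.
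\end{proof}

For a dyad $u$ with neighbours $w_1$, $w_2$ the denominator is $(\alpha_1+\alpha_2)\,\xi_u(\alpha_2T_{w_1}+\alpha_1T_{w_2})$. Hence $\kappa\equiv\one\big(\xi_u(T_{w_1}-T_{w_2})\neq0\big)$, and
\begin{equation}\label{dyad}
V_L(\xi,\eta)=V_{L-u}\big(\xi_u(\delta_{w_1}-\delta_{w_2}),\eta\big)\qquad\text{if }\eta_u=0 .
\end{equation}

\subsection{Rims}

For a $k$-rim the graph $\Gamma$ is a wheel. We read indices modulo $k$. Let $T_i$ be the value of $T$ at the end of the $i$th spoke and put $t_i=T_{i+1}-T_i$. The definition of $\kappa$ makes sense for arbitrary $T_1,\dots,T_k\in\FF_q$.

\begin{Proposition}\label{prop rim}
For a $k$-rim we have, with $2k$ variables $x_i$ and $D_i$,
\begin{equation}\label{rim}
\kappa(\xi,T)\equiv N\Big(\Big(\sum_it_ix_i\Big)\Big(\sum_iD_i\Big)\Big(\sum_i\xi_i\hat D_i(\hat x_i-\hat x_{i-1})\Big)\Big).
\end{equation}
\end{Proposition}

\begin{proof}
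Let $s_i$ be the variable of the $i$th spoke, and let $\gamma_i$ be the triangle which runs from $i$ to $i+1$ to the hub. The matrix $Z$ of the wheel has entries $Z_{i-1,i}=Z_{i,i-1}=-s_i$ and no others off the diagonal. Each diagonal entry $d_i$ contains its own rim variable. So we may use $(d,s)\in\FF_q^{2k}$ as coordinates. The kernel $K$ is given by
\begin{equation}\label{kernel}
d_ix_i=s_ix_{i-1}+s_{i+1}x_{i+1}.
\end{equation}
Let $f$ be the flow which sends $\xi_i$ to the hub along the $i$th spoke. Its vector $b=b_\xi$ satisfies
\[
b\cdot x=\sum_is_i\xi_i(x_{i-1}-x_i).
\]
We pair the spoke components of (\ref{current}) with $T$ and obtain $I=\Psi_\Gamma\sum_i\xi_iT_i-t^t\adj(Z)\,b$. Hence $\kappa\equiv[\det Z,\,t^t\adj(Z)\,b]$.

\emph{Step 1: corank two.} We apply Lemma~\ref{lem corank}. For fixed $x$ and $s$, equation (\ref{kernel}) has one solution $d$ if $x$ is nowhere zero. Otherwise the number of solutions is divisible by $q$. For fixed $x$ the vector $s$ obeys at most one homogeneous linear condition, namely $b\cdot x=0$. So the three terms $\mu$ sum to zero modulo $q$, and
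\[
\kappa\equiv-\#\big\{(d,s)\colon (t,b)\text{ maps }K\text{ bijectively to }\FF_q^2\big\}.
\]
For given $Z$, consider the flags $\langle x\rangle\subset\langle x,y\rangle\subseteq K$ of a line and a plane with $t\cdot x=0$ and $b\cdot x\neq0$. If $(t,b)$ is bijective on $K$, there is exactly one such flag. Otherwise their number is divisible by $q$. Indeed, the number of lines $\langle x\rangle$ is zero or a power of $q$. It equals one only if $(t,b)$ is injective on $K$, and a flag needs $\dim K\geq2$. So $-\kappa$ is congruent to the number of pairs of a point $(d,s)$ and such a flag.

\emph{Step 2: eliminating the edge variables.} Fix a flag in $\FF_q^k$ with $t\cdot x=0$. Put
\[
D_i=x_{i-1}y_i-x_iy_{i-1},\qquad C=\sum_i\xi_i(x_{i-1}-x_i)\hat D_i .
\]
We claim that the number of $(d,s)$ for this flag is congruent to $-\one(C\neq0)$.

If $(x_i,y_i)=(0,0)$ for some $i$, then $d_i$ is unconstrained. Also $D_i=D_{i+1}=0$, so $C=0$, and the claim holds. Otherwise, (\ref{kernel}) for both $x$ and $y$ is solvable for $d$ if and only if $s_1D_1=\dots=s_kD_k$, and the solution is unique. If at most one $D_i$ vanishes, these $s$ are the multiples of the non-zero vector $(\hat D_i)_i$. Then $b\cdot x\neq0$ has $(q-1)\one(C\neq0)$ solutions. If two of the $D_i$ vanish, these $s$ form a space of dimension at least two. Then the count is divisible by $q$, and again $C=0$. This proves the claim, and so
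\[
\kappa\equiv\#\big\{\text{flags }\langle x\rangle\subset\langle x,y\rangle\colon t\cdot x=0,\ C\neq0\big\}.
\]

\emph{Step 3: summing over $y$.} Fix $x\neq0$ and put $m_i=\prod_{j\neq i-1,i}x_j$. The linear map $y\mapsto D$ is defined on $\FF_q^k/\langle x\rangle$. Its image satisfies $\sum_im_iD_i=\sum_i(\hat x_iy_i-\hat x_{i-1}y_{i-1})=0$.

If $m\neq0$, the zeros of $x$ lie within two adjacent positions. Then $D=0$ forces $y$ to be proportional to $x$ on the arc where $x$ is non-zero, and to vanish elsewhere. So the map is a bijection onto the hyperplane $m\cdot D=0$. By Lemma~\ref{lem ax}(1), the number of planes with $C\neq0$ is congruent to $N\big((m\cdot D)\,C\big)$, where the $D_i$ are now independent variables.

If $m=0$, then either the support of $x$ has several arcs or $x$ has three consecutive zeros. The restriction of $x$ to one arc, respectively the unit vector at the middle zero, lies in the kernel of the map. So the number of planes with $C\neq0$ is divisible by $q$, and the same congruence holds.

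We have $m_i(x_{i-1}-x_i)=\hat x_i-\hat x_{i-1}$. By (\ref{hadamard}) we may therefore replace $(m\cdot D)\,C$ by the product $P$ of the last two factors in (\ref{rim}). Thus $-\kappa$ is congruent to the number of $(x,D)\in\FF_q^{2k}$ with $t\cdot x=0$ and $P\neq0$. The sign comes from passing from the line $\langle x\rangle$ to the vector $x$. Since $P$ has degree $k-1$ in $x$, Lemma~\ref{lem ax}(1) gives (\ref{rim}).
\end{proof}

We need three special cases. Here $\xi$ lists the charges on the rim.

\begin{Lemma}\label{lem three}
For $z\in\FF_q$ the following congruences hold.
\begin{enumerate}
\item If $k=4$ and $\xi=(1,-1,0,0)$, then $\kappa\equiv\one(T_1-T_2+T_3-T_4\neq0)$.
\item If $k=5$ and $\xi=(z,0,-z,0,0)$, then $\kappa\equiv\one(z\neq0)\,\beta(t_1,-t_2,t_3,-t_5)$.
\item If $k=4$ and $T=(0,0,1,1)$, then $\kappa\equiv\beta(-\xi_1,\xi_2,-\xi_3,\xi_4)$.
\end{enumerate}
\end{Lemma}

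\begin{proof}
We use Lemma~\ref{lem banana} twice in each case, and the two signs $(-1)^k$ cancel. If $\xi=z(\delta_i-\delta_j)$, the sum over $D$ in (\ref{rim}) gives the indicator of
\[
z(\hat x_i-\hat x_{i-1}+\hat x_j-\hat x_{j-1})\neq0 .
\]
In case (1) the polynomial is $\hat x_2-\hat x_4$. The sum over $x$ gives $\beta(t_2,-t_4)=\one(t_2+t_4\neq0)$, as claimed. In case (2) the polynomial is $z(\hat x_1-\hat x_2+\hat x_3-\hat x_5)$, and the sum over $x$ gives the stated formula.

In case (3) we sum over $x$ first. With $c_i=\xi_i\hat D_i$ the last factor in (\ref{rim}) is $\sum_i(c_i-c_{i+1})\hat x_i$, and $t=(0,1,0,-1)$. The result is $\beta(c_2-c_3,c_1-c_4)=\one(-c_1+c_2-c_3+c_4\neq0)$. Now sum over $D$.
\end{proof}

Case (1) is the key observation. A square turns a difference of two vertices into an alternating sum of four, while the shape of the denominator stays the same.

\subsection{Systematic chain reduction}

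We now define two links. In both, legs which are not mentioned are kept.

\emph{Merging.} Attach a dyad $u$ to the two probe legs. Give $u$ two data legs $a$, $b$ and the new probe leg $p^+$. Take an old data leg $c$ as the new probe leg $p^-$. The vertex $u$ has degree five. If the old chain computes $V$, the new one computes
\begin{equation}\label{merge}
V'(\dots,z_a,z_b)=V(\dots,z_a+z_b),
\end{equation}
where the last entry on the right belongs to the leg $c$.

To see this, note that the new probe charge is $\eta=\delta_u-\delta_c$. By Lemma~\ref{lem shear} we may subtract $(z_a+z_b)\eta$ from the data charge $\xi$. This moves the charge $z_a+z_b$ from $u$ to the leg $c$. Now $\xi$ vanishes at $u$, so (\ref{dyad}) applies with the roles of $\xi$ and $\eta$ exchanged. It replaces $\eta$ by the old probe charge.

\emph{Splitting.} Attach a dyad $u$ to the two probe legs and give it one data leg $a$. Then attach a $4$-rim. Its first spoke ends at $u$, and the other three use old data legs $c_1$, $c_2$, $c_3$. Put the new probe legs $p^+$, $p^-$ on the rim vertices $1$, $2$. The new chain computes
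\begin{equation}\label{split}
V'(\dots,z_a)=V(\dots,z_a,-z_a,z_a),
\end{equation}
where the last three entries on the right belong to $c_1$, $c_2$, $c_3$.

Here the data charge $\xi$ vanishes on the rim. By Lemmas~\ref{lem layer} and~\ref{lem three}(1), removing the rim replaces the probe charge by $\eta'=\delta_u-\delta_{c_1}+\delta_{c_2}-\delta_{c_3}$. We subtract $z_a\eta'$ from $\xi$. This clears $u$ and puts $z_a,-z_a,z_a$ on $c_1,c_2,c_3$. Then (\ref{dyad}) removes $u$ as before.

\begin{Proposition}\label{prop linear}
If a chain computes the function $V$ of $m'$ free variables and $\Lambda\colon\ZZ^m\to\ZZ^{m'}$ is linear with $m\geq1$, then some chain computes $V\circ\Lambda$. The chain does not depend on $q$.
\end{Proposition}

\begin{proof}
Extend $\Lambda$ to an integer matrix with rows $0,\dots,m'$ and columns $0,\dots,m$. Column $0$ is the unit vector in row $0$, and row $0$ is chosen so that every column has sum one. On vectors with sum zero this matrix induces $\Lambda$.

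Write column $i$ as a sum of $n_i+1$ unit vectors minus $n_i$ unit vectors. By adding cancelling pairs we may assume that every row is used. Splitting a positive copy $n_i$ times turns $z_i$ into $n_i+1$ copies of $z_i$ and $n_i$ copies of $-z_i$. Merging all copies that belong to the same row gives $\Lambda z$. So $\Lambda$ is a composition of the maps in (\ref{merge}) and (\ref{split}). We add first the merging links and then the splitting links to the given chain.
\end{proof}

The remaining links are rims which act on the data. Attach a $k$-rim to the data legs $1,\dots,k$ and put at most one new data leg on each rim vertex. The probe legs are kept. Let $\xi_i$ be the charge on the rim vertex $i$. In (\ref{rim}) the vector $T$ enters only through $t\cdot x=\zeta(x)\cdot T$, where $\zeta(x)_i=x_{i-1}-x_i$. Hence $\kappa(\xi,T)\equiv\sum_x\lambda_x\one(\zeta(x)\cdot T\neq0)$ with coefficients that do not depend on $T$. Lemma~\ref{lem layer} shows that the new chain computes $\sum_x\lambda_xV(\zeta(x))$, with zero on any other old data legs. This is linear in $V$, and so
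\begin{equation}\label{rimlink}
V=\sum_\theta\nu_\theta\one(z\cdot\theta\neq0)\quad\Longrightarrow\quad V'=\sum_\theta\nu_\theta\,\kappa\big(\xi,(\theta_1,\dots,\theta_k)\big)
\end{equation}
for any representation of $V$ by elementary functions.

\begin{Proposition}\label{prop step}
Let $F$ be a biquadratic form. If a chain computes $\lambda_q\one(z\neq0)$ for all $q$, then some chain computes $\lambda_q\,a_q(F)\one(z\neq0)$ for all $q$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop linear} we can compute $\lambda_q\one(z_3+z_4\neq0)$ as a function of four free variables. Attach a $4$-rim to the legs $1,\dots,4$, put a data leg on each rim vertex, and keep the leg $0$. By (\ref{rimlink}) and Lemma~\ref{lem three}(3) we obtain $\lambda_q\beta(-z_1,z_2,-z_3,z_4)$.

Write $F=\ell_1w_0^2+\ell_2w_0w_1+\ell_3w_1^2$, where the $\ell_i$ are integer linear forms evaluated at $(y_0^2,y_0y_1,y_1^2)$. We substitute $(-\ell_3,\ell_1,\ell_2-\ell_1-\ell_3,0)$ for $(z_1,\dots,z_4)$. By Lemma~\ref{lem banana} the resulting chain computes
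\[
U(z)=\lambda_q\,\chi\big(\ell_1(z),\ell_2(z),\ell_3(z)\big),\qquad z\in\FF_q^3 .
\]
This is the first quadratic reduction.

For the second, write $U=\sum_\theta\nu_\theta\one(z\cdot\theta\neq0)$. Use Proposition~\ref{prop linear} to compute
\[
U(-\zeta_3,\,-\zeta_4,\,\zeta_2+\zeta_3+2\zeta_4)
\]
with five data legs, which carry charges $\zeta_1,\dots,\zeta_5$ of sum zero. The elementary function of $\theta$ becomes that of $T=(0,\theta_3,\theta_3-\theta_1,2\theta_3-\theta_2,0)$. For this vector
\[
(t_1,-t_2,t_3,-t_5)=(\theta_3,\theta_1,\theta_1+\theta_3-\theta_2,0).
\]
Attach a $5$-rim to the five legs. Put the new data leg $1$ on the rim vertex $1$ and the new data leg $0$ on the rim vertex $3$. By (\ref{rimlink}), Lemma~\ref{lem three}(2), (\ref{smallbeta}) and (\ref{qdr}), the new chain computes
\[
\one(z\neq0)\sum_\theta\nu_\theta\chi(\theta)=-\one(z\neq0)\sum_{y\in\PP^1(\FF_q)}U(y_0^2,y_0y_1,y_1^2).
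\]
The term at $y$ is $\lambda_q$ times the number of points of $X_F$ over $y$, minus $\lambda_q$. So the sum is $\lambda_q\big(\#X_F(\FF_q)-q-1\big)=-\lambda_qa_q(F)$.
\end{proof}

The function we started from has reappeared. By induction from (\ref{start}), there is a chain $R$ which computes $\lambda_q\one(z\neq0)$ with $\lambda_q=a_q(F_1)\cdots a_q(F_r)$.

\subsection{The endgame}

If $\lambda_q\equiv0$ for all $q$, we take $G=K_{3,4}$. This primitive graph has vanishing $c_2$~\cite{BrY,BSmod}. From now on assume that $\lambda_q\not\equiv0$ for some $q$. Then the data legs $1$ and $0$ of $R$ sit on distinct vertices $a$ and $c$.

Attach a dyad $u$ to the probe legs and call the resulting body $L$. Join a last vertex $v$ to $u$ and to the two data legs. The graph $G$ obtained in this way has no legs left, and its degrees are at most five. By (\ref{c2value}) and (\ref{dyad}), for all $q$,
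\[
c_2^{(q)}(G)\equiv-V_L(\delta_a-\delta_c,\delta_u-\delta_c)=-V_R(\delta_a-\delta_c,\delta_{p^+}-\delta_{p^-})=-\lambda_q .
\]
This is (\ref{maineq}). Theorem~\ref{mainthm} now follows from the next lemma, whose analogue in $\phi^4$ theory is proved in~\cite{BSY}.

\begin{Lemma}
Let $G$ arise from a body $L$ by joining a new vertex $v$ to three distinct vertices. If $c_2^{(q)}(G)\not\equiv0$ for some $q$, then $G$ is primitive.
\end{Lemma}

\begin{proof}
Let $L$ have $n$ vertices, so that $G$ has $2n=2h_1(G)$ edges. It suffices to show that every proper set $X$ of at least two vertices of $G$ spans at most $2|X|-3$ edges.

Suppose first that this fails for some $X$ with $v\notin X$. Passing to a component, we may assume that the induced graph $\gamma$ on $X$ is connected. It is not all of $L$. The number $m$ of edges of $L$ outside $\gamma$ satisfies $1\leq m\leq2(n-|X|)-1$. A forest contains at most $|X|-1$ edges of $\gamma$. So in the $m$ outer variables $\Psi_L$ has degree at most $m-(n-|X|)$, and $\Phi_L$ has degree at most one more. The sum of these bounds is at most $m$.

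A monomial attains its bound only if its tree or forest contains a spanning tree of $\gamma$. Hence the part of degree $m$ of $\Psi_L\Phi_L$ is $\Psi_\gamma^2P$, with a possibly zero polynomial $P$ in the outer variables. Lemma~\ref{lem scaling} gives $V_L\equiv-N(\Psi_\gamma)N(P)$. This vanishes by Lemma~\ref{lem ax}(1), which contradicts (\ref{c2value}).

Now let $v\in X$ and put $X'=X\setminus\{v\}$. By the first part, $X$ can only violate the bound if $X'$ contains all three neighbours of $v$ and spans exactly $2|X'|-3$ edges. The first part also shows that the induced graph on $X'$ is then connected. The complement $A$ of $X'$ in $L$ is non-empty and meets exactly $2|A|$ edges. Both charges in (\ref{c2value}) vanish on $A$, so $\kappa=0$. Lemma~\ref{lem layer} gives $V_L=0$, again a contradiction.
\end{proof}

\section{Geometries}\label{sec geometries}

\subsection{Legendre symbols and elliptic curves}

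We prove Corollary~\ref{cor1}. Counting the points of $X_F$ over each $y$ shows that
\begin{equation}\label{legendre}
a_q(F)\equiv\chi(\theta)\qquad\text{for}\quad F=y_0y_1\big(\theta_1w_0^2+\theta_2w_0w_1+\theta_3w_1^2\big).
\end{equation}
This gives part (1).

For part (2), translate the integral point to the origin, so that $E$ reads
\[
y^2+e_1xy+e_3y=x^3+e_2x^2+e_4x .
\]
With $y=sx$ we are led to
\begin{equation}\label{weier}
x^2+(e_2-e_1s-s^2)x+e_4-e_3s=0 .
\end{equation}
Let $F$ be the associated biquadratic form. Over $x\neq0,\infty$ the points of $E$ and $X_F$ correspond bijectively. Over $x=\infty$ each has one point. Over $x=0$ each has two points if $e_3\neq0$ in $\FF_q$, and otherwise one point modulo $q$. Hence $a_q(F)\equiv a_q(E)$ for all $q$, including those of bad reduction.

For part (3), write $E$ as $y^2=x^3+Ax+B$ with integers $A$, $B$ and discriminant $\Delta$. Choose an integer $x_0$ with $d=x_0^3+Ax_0+B\neq0$. The twist $E_d\colon y^2=x^3+Ad^2x+Bd^3$ has the integral point $(dx_0,d^2)$. Let $F_1$ be its form from (\ref{weier}), let $F_2=y_0y_1(w_0^2-d\Delta^2w_1^2)$, and put $M=|2d\Delta|$. If $q$ is coprime to $M$, then $a_q(F_2)$ is the Legendre symbol of $d$, which undoes the twist. Otherwise $a_q(F_2)\equiv0$. Theorem~\ref{mainthm} with $r=2$ completes the proof.

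By the modularity theorem~\cite{BCDT}, it follows that every newform of weight two with integer coefficients occurs once finitely many Euler factors are removed. The newform itself occurs whenever the minimal equation of some curve in the isogeny class has an integral point.

\subsection{Dodgson intersections}\label{sec dodgson}

Denominator reduction~\cite{Brbig} produces pairs of homogeneous polynomials which have degree at most one in each variable and whose degrees add up to the number of variables. By a Dodgson intersection of dimension one we mean the common zero locus $X\subset\PP^3$ of any such pair with positive degrees in four variables. It gives the $c_2$ of $G$ if $-c_2^{(q)}(G)\equiv1-\#X(\FF_q)$. To show that homogeneity is not the issue, we also treat arbitrary pairs of trilinear forms on $(\PP^1)^3$.

\begin{Proposition}\label{prop dodgson}
Let $X$ be a Dodgson intersection of dimension one, or the intersection of two trilinear forms on $(\PP^1)^3$, with integer coefficients.
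\begin{enumerate}
\item There is a biquadratic form $F$ with $1-\#X(\FF_q)\equiv a_q(F)$ for all $q$.
\item Let $E$ be an elliptic curve over $\QQ$ with $a_p(E)\equiv1-\#X(\FF_p)\bmod p$ for almost all primes $p$. Then $E$ is isogenous to a curve with at least two rational points, and with at least three if $X$ is a Dodgson intersection.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) In the trilinear case let $F$ be the resultant with respect to the third factor. The map $X\to X_F$ has $1$ or $q+1$ points in each fibre.

In the other case write the pair as $A\alpha_4+B$ and $C\alpha_4+D$, and let $P=AD-BC$. Summing over $\alpha_4$ shows that the affine cone of $X$ has $[P]-[A,C]$ points modulo $q$. We have $[A,C]=[A]+[C]-[AC]\equiv0$ because $AC$ has degree two in three variables. So $X$ and the plane cubic $P=0$ have congruent point-counts. The cubic has degree at most two in each variable. Let $F$ be the biquadratic form of $P(x,y,1)$. The cubic and $X_F$ have the same affine part. At infinity each has, modulo $q$, one point more than the number of non-zero coefficients of $x^2y$ and $xy^2$.

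(2) For odd $p$, the number $-a_p(F)$ is congruent to the sum over $\PP^1(\FF_p)$ of the Legendre symbols of a binary quartic, the discriminant of $F$ with respect to $w$. If this quartic is zero or has a repeated root, the sum is $0$ or $\pm1$ modulo $p$. But the primes which split completely in the $5$-division field of $E$ have $a_p(E)\equiv2\bmod5$. By the Hasse bound, almost all of them have $a_p(E)\not\equiv0,\pm1\bmod p$. So the quartic has distinct roots, and $X_F$ is a smooth curve of genus one.

Let $J$ be its Jacobian. By the Hasse bound $a_p(J)=a_p(E)$ for almost all $p$, so $J$ is isogenous to $E$~\cite{Faltings}. The two rulings of $\PP^1\times\PP^1$ cut out divisor classes of degree two on $X_F$. They are distinct because the two projections embed the curve. Their difference is a non-zero rational point of $J$.

For a Dodgson intersection, $P(x,y,1)$ has no constant term and no term $x^2y^2$. So $X_F$ contains $(0,0)$ and $(\infty,\infty)$, and $X_F\cong J$. The lines $x=\infty$ and $y=\infty$ cannot both be tangent to $X_F$ at $(\infty,\infty)$. One of them therefore meets $X_F$ in a third rational point.
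\end{proof}

Part (1) and Theorem~\ref{mainthm} show that every Dodgson intersection of dimension one occurs. The curve $y^2+xy=x^3-x^2-2x-1$ of conductor 49 has the integral point $(2,-1)$, so it gives a $c_2$ invariant at all prime powers. Every curve in its isogeny class has exactly two rational points~\cite{Cremona}. By part (2) it does not come from a Dodgson intersection of dimension one, even if finitely many primes are ignored. Nor does it come from one of dimension zero, since these give only the values $0$ and $\pm1$. This proves Corollary~\ref{cor2}(1).

Passing to trilinear forms does not repair the conjecture. The curve $y^2+y=x^3+x^2-12x-21$ of conductor 67 is alone in its isogeny class and has no non-zero rational point~\cite{Cremona}. By Corollary~\ref{cor1}(3), the point-count of its affine part over $\ZZ[1/M]$ is a $c_2$ invariant. Proposition~\ref{prop dodgson}(2) excludes both kinds of intersection.

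\subsection{A non-modular surface}

Let $E$ be the curve $y^2+y=f(x)$ with $f(x)=x^3-x$. It has the integral point $(0,0)$ and no complex multiplication. Using its form (\ref{weier}) twice, we obtain a primitive graph with $-c_2^{(q)}\equiv a_q(E)^2$. The surface
\[
u^2+u=f(x)+f(x')+4f(x)f(x')
\]
has $q^2+a_q(E)^2$ points over every $\FF_q$. So this $c_2$ has a model of dimension two.

By the Sato--Tate theorem~\cite{BGHT} there are infinitely many primes with $p/4<a_p(E)^2<p/2$. For large such $p$, the number $a_p(E)^2$ is not congruent modulo $p$ to an integer of absolute value at most $2\sqrt p$. This excludes Legendre symbols and newforms of weight two. A newform of weight three has a non-trivial character $\varepsilon$. If its coefficients $b_p$ are integers, then $b_p=\varepsilon(p)b_p$ for almost all $p$, so $b_p=0$ on a set of primes of positive density. But Sato--Tate and the Hasse bound give $a_p(E)\not\equiv0\bmod p$ on a set of density one. This proves Corollary~\ref{cor2}(2).

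\subsection{Prefixes}

Yeats asked whether every finite sequence of residues begins the $c_2$ invariant of a $\phi^4$ graph~\cite{Ystudy}. With degree five allowed, the answer is yes.

\begin{Corollary}
Given residues $r_p\in\FF_p$ for finitely many primes $p$, there is a primitive graph $G$ with vertex degrees at most five and $c_2^{(p)}(G)=r_p$ for all these $p$.
\end{Corollary}

\begin{proof}
Every integer $a$ with $|a|<\sqrt p$ is the trace of an elliptic curve over $\FF_p$~\cite{Deuring}. This curve has at least two points, so by (\ref{weier}) we have $a\equiv a_p(F)\bmod p$ for some $F$. By the pigeonhole principle, every non-zero residue is a quotient $a/b\equiv ab^{p-2}$ of two such integers. So $-r_p$ is a product of numbers $a_p(F)$.

By the Chinese remainder theorem we can choose each of these forms congruent to $y_0y_1w_0w_1$ modulo the other given primes. There it has trace $1$ by (\ref{legendre}). Now apply Theorem~\ref{mainthm} to all forms together.
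\end{proof}

Merging is the only link with a vertex of degree five, and it is needed to produce large coefficients. Our construction therefore does not descend to $\phi^4$ theory. For general primitive graphs two points remain open.

\begin{Question}
Can the exceptional primes in Corollary~\ref{cor1}(3) be avoided for every elliptic curve? Does every Dodgson intersection of dimension at least two give the $c_2$ invariant of a primitive graph?
\end{Question}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ax}
Ax J., Zeroes of polynomials over finite fields, \textit{Amer. J. Math.} \textbf{86} (1964), 255--261.

\bibitem{BGHT}
Barnet-Lamb T., Geraghty D., Harris M., Taylor R., A family of Calabi--Yau varieties and potential automorphy~II, \textit{Publ. Res. Inst. Math. Sci.} \textbf{47} (2011), 29--98.

\bibitem{BB}
Belkale P., Brosnan P., Matroids, motives, and a conjecture of Kontsevich, \textit{Duke Math. J.} \textbf{116} (2003), 147--188.

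\bibitem{Biggs}
Biggs N., Algebraic potential theory on graphs, \textit{Bull. London Math. Soc.} \textbf{29} (1997), 641--682.

\bibitem{BEK}
Bloch S., Esnault H., Kreimer D., On motives associated to graph polynomials, \textit{Comm. Math. Phys.} \textbf{267} (2006), 181--225.

\bibitem{BCDT}
Breuil C., Conrad B., Diamond F., Taylor R., On the modularity of elliptic curves over $\QQ$: wild 3-adic exercises, \textit{J. Amer. Math. Soc.} \textbf{14} (2001), 843--939.

\bibitem{Brbig}
Brown F., On the periods of some Feynman integrals, arXiv:0910.0114.

\bibitem{K3}
Brown F., Schnetz O., A K3 in $\phi^4$, \textit{Duke Math. J.} \textbf{161} (2012), 1817--1862, arXiv:1006.4064.

\bibitem{BSmod}
Brown F., Schnetz O., Modular forms in quantum field theory, \textit{Commun. Number Theory Phys.} \textbf{7} (2013), 293--325, arXiv:1304.5342.

\bibitem{BSY}
Brown F., Schnetz O., Yeats K., Properties of $c_2$ invariants of Feynman graphs, \textit{Adv. Theor. Math. Phys.} \textbf{18} (2014), 323--362, arXiv:1203.0188.

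\bibitem{BrY}
Brown F., Yeats K., Spanning forest polynomials and the transcendental weight of Feynman graphs, \textit{Comm. Math. Phys.} \textbf{301} (2011), 357--382.

\bibitem{Cremona}
Cremona J.E., Algorithms for modular elliptic curves, 2nd ed., Cambridge University Press, 1997, Table~1.

\bibitem{Deuring}
Deuring M., Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper, \textit{Abh. Math. Sem. Hansischen Univ.} \textbf{14} (1941), 197--272.

\bibitem{Faltings}
Faltings G., Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \textit{Invent. Math.} \textbf{73} (1983), 349--366.

\bibitem{HV}
Hulek K., Verrill H., On modularity of rigid and nonrigid Calabi--Yau varieties associated to the root lattice $A_4$, \textit{Nagoya Math. J.} \textbf{179} (2005), 103--146.

\bibitem{Logan}
Logan A., New realizations of modular forms in Calabi--Yau threefolds arising from $\phi^4$ theory, \textit{J. Number Theory} \textbf{184} (2018), 342--383.

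\bibitem{PY}
Panzer E., Yeats K., Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, arXiv:2304.05299.

\bibitem{Patt}
Patterson E., On the singular structure of graph hypersurfaces, \textit{Commun. Number Theory Phys.} \textbf{4} (2010), 659--708.

\bibitem{SFq}
Schnetz O., Quantum field theory over $\FF_q$, \textit{Electron. J. Combin.} \textbf{18} (2011), 102, arXiv:0909.0905.

\bibitem{Snum}
Schnetz O., Numbers and functions in quantum field theory, \textit{Phys. Rev. D} \textbf{97} (2018), 085018, arXiv:1606.08598.

\bibitem{Sc2}
Schnetz O., Geometries in perturbative quantum field theory, \textit{Commun. Number Theory Phys.} \textbf{15} (2021), 743--791, arXiv:1905.08083.

\bibitem{SY}
Schnetz O., Yeats K., $c_2$ invariants of hourglass chains via quadratic denominator reduction, \textit{SIGMA} \textbf{17} (2021), 100, arXiv:2102.12383.

\bibitem{SSW}
Servatius B., Shai O., Whiteley W., Combinatorial characterization of the Assur graphs from engineering, \textit{European J. Combin.} \textbf{31} (2010), 1091--1104.

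\bibitem{Ystudy}
Yeats K., A study on prefixes of $c_2$ invariants, in Algebraic Combinatorics, Resurgence, Moulds and Applications (CARMA), Vol.~2, European Mathematical Society, Berlin, 2020, 367--383, arXiv:1805.11735.

\end{thebibliography}

\end{document}
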